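\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\ubc}{\operatorname{ubc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Contractive projections and unconditional bases]{Contractive
projections and unconditional bases in real spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $n$-dimensional 1-complemented subspace of a real space with a
1-unconditional basis, or of any real Banach lattice, has a basis with
unconditional constant $O(\log^2 n)$. Thus the Kalton--Wood theorem, which
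fails for real scalars, survives in finite dimensions up to a logarithmic
factor. A bound of the same order holds in codimension $n$ for sequence
spaces with an upper $p$-estimate, $p>2$, or a lower $q$-estimate, $q<2$.
A polylogarithmic bound also holds for every finite-dimensional space with
enough symmetries and one 1-complemented hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

We prove three results on the existence of good unconditional bases in the
presence of contractive projections. Scalars are real unless stated
otherwise. We write $\ubc(E)$ for the infimum of the unconditional constants
of the bases of $E$, and $c,C$ for positive absolute constants whose values
may change.

The first and main result concerns 1-complemented subspaces of arbitrary
spaces with a 1-unconditional basis. For complex scalars, Kalton and Wood
\cite{KW} (see also \cite{F}) proved that such a subspace again has a
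1-unconditional basis. Lewis \cite{L} and Benyamini, Flinn and Lewis
\cite{BFL} showed that this is false for real scalars, already in finite
dimensions. This leaves the question of how much unconditionality a
contractive projection on a real space must preserve (see \cite{Rs} for the
history and further references). Work of Flinn and Rosenthal \cite{Ro}
gives a Schauder basis in the range. For the unconditional constant of an
$n$-dimensional range $E$ we know of no earlier general estimate of smaller
order than $\sqrt n$, the bound which John's theorem gives for every normed
space. Theorem~\ref{main} shows that
$$\ubc(E)\le C\log^2(2n).$$
No convexity, smoothness or strict monotonicity is assumed, and the ambient
space may be any Banach lattice.

We do not decide whether the logarithm can be removed, or whether every
infinite-dimensional 1-complemented subspace of a real space with a
1-unconditional basis has an unconditional basis. For nonseparable lattices
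the corresponding question has a negative answer \cite{HMST}.

The second result concerns finite codimension. Randrianantoanina \cite{R}
proved that a 1-complemented subspace of codimension $n$ misses at most $2n$
basis vectors, provided that the space is strictly monotone and $p$-convex
with constant one for some $p>2$. She also proved a dual statement. These
hypotheses can be destroyed by an arbitrarily small change of norm.
Theorem~\ref{codim} assumes only an upper $p$-estimate, $p>2$, or a lower
$q$-estimate, $q<2$, with any constant. It shows that the projection is
almost isometric outside polynomially many coordinates, and that its range
has an unconditional basis with constant $O(\log^2n)$.

In Section~\ref{sym} there is no ambient space. We show
(Theorem~\ref{hyp}) that $\ubc(E)$ is polylogarithmic in $\dim E$ whenever
some average of contractive projections onto hyperplanes of $E$ is a
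multiple of the identity. In particular, one 1-complemented hyperplane
suffices if $E$ has enough symmetries.

The link between 1-complemented hyperplanes and numerically positive
operators of rank one is due to Flinn (see \cite{Ro} and \cite{KR}). We
combine it with Lozanovskii's factorization \cite{Lo} and with the selection
method of Bourgain and Tzafriri \cite{BT}, in the form found in
\cite{RV,T}. This produces proportionally many hyperplanes in almost
orthogonal position for an auxiliary Euclidean norm. That norm is only
polynomially equivalent to the given one. However, the classical alternating
projections converge geometrically in the Euclidean norm and are contractive
in the given norm, so the polynomial loss costs only a logarithm.

\section{Norm-one complemented subspaces of finite dimension}

A basis is {\bf 1-suppression unconditional} if all its coordinate
projections, onto arbitrary sets of indices, are contractive. Every
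1-unconditional basis has this property.

\begin{thm}\label{main}
Let $E$ be an $n$-dimensional 1-complemented subspace of a real Banach space
$X$. Suppose that

$(a)$ $X$ has a 1-suppression unconditional basis,

\noindent or

$(b)$ $X$ is a Banach lattice.

Then $\ubc(E)\le C\log^2(2n)$.
\end{thm}

\begin{rem}
In case $(b)$ we use only that the local unconditional constant of $E$, in
the sense of Gordon and Lewis \cite{GL}, equals one.
\end{rem}

An operator $T$ on $E$ is {\bf numerically positive} if $z(Tx)\ge0$ whenever
$x\in E$, $z\in E^*$ and $z(x)=\|z\|\|x\|$. These operators form a convex
cone, which contains every $T$ with $\|I-T\|\le1$. For such $T$, testing
against a norming functional gives $\|(I+tT)x\|\ge\|x\|$ for $t\ge0$. Since
$\dim E<\infty$, a numerically positive $T$ therefore satisfies
\begin{equation}\label{res}
\|(I+tT)^{-1}\|\le1\qquad(t\ge0).
\end{equation}

We write $f\otimes u$ for the operator $x\mapsto f(x)u$. Adapting the
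terminology of \cite{KR}, we call a rank-one projection $R$ a {\bf Flinn
projection} if $\|I-R\|\le1$. The Flinn projections on $E$ form a compact set
$\F(E)$. They are numerically positive and have norm at most 2. A {\bf
resolution} on $E$ is a finite positive Borel measure $\mu$ on $\F(E)$ with
$\int R\,d\mu(R)=I$. Taking traces shows that its mass is $\dim E$. It is a
{\bf $K$-resolution} if
$$\int|z(Rx)|\,d\mu(R)\le K\|z\|\|x\|\qquad(x\in E,\ z\in E^*).$$
Necessarily $K\ge1$.

\begin{prop}\label{key}
If an $n$-dimensional space $E$ has a $K$-resolution, then
$\ubc(E)\le CK^2\log^2(2n)$.
\end{prop}

The argument rests on four lemmas. The first contains Flinn's observation.
For matrices, $\|\cdot\|_{p\to q}$ is the operator norm from $\ell_p$ to
$\ell_q$, and $G_{AB}$ is the submatrix of $G$ with rows in $A$ and columns
in $B$.

\begin{lem}\label{flinn}
Let $\dim E<\infty$.

\noindent $(a)$ If $T$ is numerically positive and has rank one, then
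$\tr T>0$ and $T/\tr T$ is a Flinn projection.

\noindent $(b)$ Let $f_i\otimes u_i$, $i\in A$, be finitely many Flinn
projections such that the matrix $(f_i(u_j))_{i,j\in A}$ is invertible. Then
the projection $Q_A$ onto $\bigcap_{i\in A}\ker f_i$ along
$\spn\{u_i:i\in A\}$ is contractive.
\end{lem}

\begin{lem}\label{exist}
\mbox{}

\noindent $(a)$ The space $E$ of Theorem~\ref{main} has a 2-resolution.

\noindent $(b)$ If a finite-dimensional space has a $K$-resolution, then so
does each of its nonzero 1-complemented subspaces.
\end{lem}

\begin{lem}\label{select}
Let $E$ be an $n$-dimensional space with a $K$-resolution, and let
$0<\delta\le1/4$. Then there are Flinn projections $f_i\otimes u_i$,
$1\le i\le m$, with $m\ge c\delta^2n/K^2$, such that
\begin{equation}\label{good}
\|f_i\|\le2,\qquad\|u_i\|\le4n,\qquad\|G-I\|_{2\to2}\le\delta,
\end{equation}
where $G=(f_i(u_j))_{i,j\le m}$.
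\end{lem}

\begin{lem}\label{alt}
Suppose that Flinn projections $f_i\otimes u_i$, $1\le i\le m$, on an
$n$-dimensional space satisfy \eqref{good} with $0<\delta\le1/4$. Then
$u_1,\dots,u_m$ are linearly independent, with unconditional constant at most
$$C\Big(1+\frac{\log n}{\log(1/\delta)}\Big).$$
\end{lem}

We deduce the main results before proving the lemmas.

\begin{proof}[Proof of Proposition~\ref{key} and Theorem~\ref{main}]
Apply Lemma~\ref{select} with $\delta=1/4$, and put $W=\spn\{u_i\}$ and
$Z=\bigcap_i\ker f_i$. By Lemma~\ref{flinn}$(b)$, $E=W\oplus Z$, and the
projections onto $W$ and $Z$ have norms at most 2 and 1, respectively.
Joining $(u_i)$ to a basis of $Z$ and using Lemma~\ref{alt}, we get
$$\ubc(E)\le C\log(2n)+\ubc(Z),\qquad\dim Z\le(1-c/K^2)n,$$
where $\ubc(\{0\})=0$. If $Z\ne\{0\}$, it has a $K$-resolution by
Lemma~\ref{exist}$(b)$, so the step can be repeated. The process ends after
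at most $CK^2\log(2n)$ steps. This proves Proposition~\ref{key}, and
Theorem~\ref{main} follows by Lemma~\ref{exist}$(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flinn}]
$(a)$ Put $\tau=\tr T$, so that $T^2=\tau T$. Since $I+tT$ is invertible for
all $t\ge0$, we have $\tau\ge0$, and
$$(I+tT)^{-1}=I-\frac t{1+t\tau}\,T.$$
Let $t\to\infty$ in \eqref{res}. This excludes $\tau=0$ and gives
$\|I-T/\tau\|\le1$.

$(b)$ Define $Ua=\sum_{i\in A}a_iu_i$ and $Fx=(f_i(x))_{i\in A}$. Then $FU$
is the given matrix, and $UF=\sum_{i\in A}f_i\otimes u_i$ is numerically
positive. As $t\to\infty$, the contractions
$$(I+tUF)^{-1}=I-U(t^{-1}I+FU)^{-1}F$$
converge to $I-U(FU)^{-1}F=Q_A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exist}]
Suppose that $I=\int T_\omega\,d\nu(\omega)$ for a positive measure $\nu$,
where the $T_\omega$ are numerically positive operators of rank at most one
and $\int|z(T_\omega x)|\,d\nu\le K\|z\|\|x\|$. Discard the zero operators.
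By Lemma~\ref{flinn}$(a)$, the image of the measure $\tr T_\omega\,d\nu$
under $\omega\mapsto T_\omega/\tr T_\omega$ is a $K$-resolution. So it is
enough to find such a family.

$(a)$ Let $P:X\to E$ be a contractive projection. If $(e_i)$ is a
1-suppression unconditional basis of $X$, put $T_ix=e_i^*(x)Pe_i$ for
$x\in E$. Then $\sum T_i=I$, $\|I-T_i\|\le1$, and $\|\sum\pm T_i\|\le2$ for
all choices of signs, as required.

Now let $X$ be a lattice and $0<\e<1$. The inclusion of $E$ in $X$ factors
through a space with a 1-unconditional basis, with the product of the norms
at most $1+\e$ \cite[Chapter 17]{DJT}. Composing with $P$, we write the
identity of $E$ as a sum of rank-one operators $T_i$ with
$\sum|z(T_ix)|\le(1+\e)\|z\|\|x\|$. Let $\nu_\e$ be the measure which puts
mass $\|T_i\|$ at $T_i/\|T_i\|$ for each $i$. If $(x_j,z_j)$ is an Auerbach
system of $E$, then $\|T\|\le\sum_{j,k}|z_j(Tx_k)|$ for every $T$. Hence
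$\nu_\e$ has mass at most $2n^2$.

The rank-one operators of norm one form a compact set, so the $\nu_\e$ have a
weak$^*$ cluster point $\nu$ as $\e\to0$. It satisfies
$$\int T\,d\nu=I,\qquad\int|z(Tx)|\,d\nu\le\|z\|\|x\|.$$
If $z(x)=\|z\|\|x\|$, these relations force $z(Tx)\ge0$ almost everywhere,
and hence on the whole support of $\nu$. Thus every operator in the support
is numerically positive.

$(b)$ Let $\mu$ be a $K$-resolution and $Q$ a contractive projection onto
$Z$. The operators $T_R=QR|_Z$ satisfy $\|I_Z-T_R\|\le1$,
$\int T_R\,d\mu=I_Z$ and $\int|z(T_Rx)|\,d\mu\le K\|z\|\|x\|$.
\end{proof}

The proof of Lemma~\ref{select} uses two standard facts. The first is that
for every $N\times N$ matrix $B$ there is a set $J$ of indices with
\begin{equation}\label{groth}
|J|\ge N/2,\qquad\|B_{JJ}\|_{2\to2}\le\frac8N\|B\|_{\infty\to1}.
\end{equation}
Indeed, Grothendieck's theorem (see \cite{P}) gives probability vectors
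$(p_i)$, $(q_i)$ such that
$$|\langle Bb,a\rangle|\le2\|B\|_{\infty\to1}
\Big(\sum p_ia_i^2\Big)^{1/2}\Big(\sum q_ib_i^2\Big)^{1/2}
\qquad(a,b\in\R^N),$$
and one takes $J=\{i:p_i+q_i\le4/N\}$.

The second is that independent copies $w_1,\dots,w_l$ of a bounded random
vector $w\in\R^d$ satisfy
\begin{equation}\label{symm}
\E\sup_{\|\beta\|_\infty\le1}\sum_{j=1}^l|\langle w_j,\beta\rangle|
\le l\sup_{\|\beta\|_\infty\le1}\E|\langle w,\beta\rangle|
+4\sqrt l\,\sum_{k=1}^d\big(\E\,w(k)^2\big)^{1/2}.
\end{equation}
Indeed, by symmetrization and the contraction principle
\cite[Lemma 6.3 and Theorem 4.12]{LT}, the left side exceeds the first term
on the right by at most $4\E\|\sum_j\e_jw_j\|_1$, where the $\e_j$ are
independent symmetric signs. Now apply the Cauchy--Schwarz inequality in each
coordinate.

\begin{proof}[Proof of Lemma~\ref{select}]
{\it Step 1: normalization.}
Let $\mu$ be the $K$-resolution. The functions $R\mapsto|z(Rx)|$, with
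$\|x\|,\|z\|\le1$, are uniformly bounded and 1-Lipschitz on $\F(E)$.
Approximating the probability $\mu/n$ by finitely supported measures with
rational weights, we find $R_1,\dots,R_N\in\F(E)$, not necessarily distinct,
with
\begin{equation}\label{disc}
\frac1N\sum_{i=1}^N|z(R_ix)|\le\frac{2K}n\|z\|\|x\|.
\end{equation}
Write $R_i=g_i\otimes v_i$ with $\|v_i\|=1$ and $\|g_i\|\le2$. Define a
lattice norm on $\R^N$ by
$$\|a\|_0=\sup_{\|z\|\le1}\frac1N\sum_{i=1}^N|a_i||z(v_i)|.$$
Following Lozanovskii, let $\xi$ maximize $\prod_i\xi_i$ over the nonnegative
vectors with $\|\xi\|_0\le1$. All $\xi_i$ are positive. If $\|a\|_0=1$, the
derivative of $\sum_i\log((1-t)\xi_i+t|a_i|)$ at $t=0$ is nonpositive. Hence
\begin{equation}\label{loz}
\frac1N\sum_{i=1}^N\frac{|a_i|}{\xi_i}\le\|a\|_0\qquad(a\in\R^N).
\end{equation}
Taking coordinate vectors in \eqref{loz} gives $\xi_i\ge1$. The functionals
$z_1,\dots,z_n$ of an Auerbach system satisfy $\sum_j|z_j(v_i)|\ge1$, so
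$N^{-1}\sum_i\xi_i\le n\|\xi\|_0\le n$.

Put $u_i=\xi_iv_i$ and $f_i=g_i/\xi_i$. Then $R_i=f_i\otimes u_i$ and
$\|f_i\|\le2$. Also $\|u_i\|\le4n$ for all but at most $N/4$ indices.

Let $\Gamma=(f_i(u_j))_{i,j\le N}$. If $\|\beta\|_\infty\le1$, the vector
$x=N^{-1}\sum_j\beta_ju_j$ has norm at most $\|\xi\|_0\le1$. By \eqref{loz}
and \eqref{disc},
$$\frac1N\sum_i|f_i(x)|\le\|(g_i(x))_i\|_0\le\frac{2K}n.$$
Thus $\|\Gamma\|_{\infty\to1}\le2KN^2/n$. Apply \eqref{groth} and delete the
indices with $\|u_i\|>4n$. This leaves a set $J$ with $|J|\ge N/4$ and
$\|\Gamma_{JJ}\|_{2\to2}\le\gamma|J|$, where $\gamma=64K/n$.

Let $s,t$ be independent and uniformly distributed on $J$. Since $\Gamma$ has
rank at most $n$, we obtain
\begin{equation}\label{mom}
\sup_{\|\alpha\|_\infty,\|\beta\|_\infty\le1}
|\E\,\alpha_s\beta_t\Gamma_{st}|\le\gamma,\qquad
\E\,\Gamma_{st}^2\le n\gamma^2.
\end{equation}

{\it Step 2: sampling.}
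Let $1\le r\le n$, and let $s_1,\dots,s_r$ be independent and uniformly
distributed on $J$. Let $B$ be the $r\times r$ matrix with zero diagonal and
with $B_{jk}=\Gamma_{s_js_k}$ for $j\ne k$. Fix $S\subset\{1,\dots,r\}$.
Conditioning on $(s_k)_{k\notin S}$ and applying \eqref{symm} to the rows of
$B_{SS^c}$, we get from \eqref{mom}
$$\E\|B_{SS^c}\|_{\infty\to1}\le
r\,\E\sup_{\|\beta\|_\infty\le1}\frac1{|J|}\sum_{i\in J}
\Big|\sum_{k\notin S}\beta_k\Gamma_{is_k}\Big|+4r\sqrt{rn}\,\gamma.$$
By duality, the supremum on the right equals
$$\sup_{\|\alpha\|_\infty\le1}\sum_{k\notin S}|\langle w_k,\alpha\rangle|,
\qquad\text{where } w_k=\big(\Gamma_{is_k}/|J|\big)_{i\in J}.$$
By \eqref{symm} and \eqref{mom} again, its expectation is at most
$r\gamma+4\sqrt{rn}\,\gamma$. Therefore
$\E\|B_{SS^c}\|_{\infty\to1}\le9r\sqrt{rn}\,\gamma$.

The matrix $B$ is four times the average, over all $S$, of the matrices
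$B_{SS^c}$ extended by zeros. So some outcome satisfies
$\|B\|_{\infty\to1}\le36r\sqrt{rn}\,\gamma$. By \eqref{groth}, this $B$ has a
principal submatrix of order $m\ge r/2$ whose norm on $\ell_2^m$ is at most
$C_0K\sqrt{r/n}$, where $C_0=8\cdot36\cdot64$. Since $f_i(u_i)=1$, that
submatrix is $G-I$ for the corresponding $m$ projections.

It remains to take $r=\lfloor\delta^2n/(C_0K)^2\rfloor$. If this number is
zero, a single $R_i$ with $i\in J$ satisfies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{alt}]
Every principal submatrix of $G$ has an inverse of norm at most 2 on
$\ell_2$. In particular the $u_i$ are linearly independent and $m\le n$.
Split $\{1,\dots,m\}$ into two nonempty sets $A$ and $B$, and consider
$$x=U_Aa+U_Bb,\qquad\text{where } U_Aa=\sum_{i\in A}a_iu_i,\quad
U_Bb=\sum_{i\in B}b_iu_i.$$
We have to estimate $\|U_Aa\|$ in terms of $\|x\|$.

The contractive projections of Lemma~\ref{flinn}$(b)$ act on coefficients by
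$$Q_A:(a,b)\mapsto(-G_{AA}^{-1}G_{AB}b,\ b),\qquad
Q_B:(a,b)\mapsto(a,\ -G_{BB}^{-1}G_{BA}a).$$
The two matrices appearing here have norm at most $2\delta$ on $\ell_2$. Let
$(a^k,b^k)$ be the coefficients of $x_k=(Q_BQ_A)^kx$. Then
$$\|x_k\|\le\|x\|,\qquad\|a^k\|_2\le(2\delta)^k\|b\|_2\qquad(k\ge1).$$
Since $Q_A$ does not change the coefficients in $B$, and $Q_B$ does not
change those in $A$, we have $x_j-Q_Ax_j=U_A(a^j-a^{j+1})$. Summing over
$0\le j<k$ gives
\begin{equation}\label{tele}
\|U_Aa\|\le2k\|x\|+\|U_Aa^k\|.
\end{equation}
By \eqref{good}, $\|U_Aa^k\|\le4n^{3/2}\|a^k\|_2$. The coefficient vector of
$x$ is $G^{-1}(f_i(x))_i$, so $\|b\|_2\le4\sqrt n\,\|x\|$. As
$2\delta\le\sqrt\delta$, inequality \eqref{tele} yields
$$\|U_Aa\|\le\big(2k+16n^2\delta^{k/2}\big)\|x\|.$$
With $k=\lceil2\log(16n^2)/\log(1/\delta)\rceil$ we get
$\|U_Aa\|\le(2k+1)\|x\|$, and hence $\|U_Aa-U_Bb\|\le(4k+3)\|x\|$.
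\end{proof}

A single step of the construction, with $\delta=\frac14n^{-(1-\alpha)/2}$,
gives an unconditional constant which does not depend on the dimension.

\begin{cor}
Let $E$ be as in Theorem~\ref{main} and let $0<\alpha<1$. Then $E$ has a
2-complemented subspace $W$ with $\dim W\ge cn^\alpha$ and
$\ubc(W)\le C/(1-\alpha)$.
\end{cor}

\section{Norm-one complemented subspaces of finite codimension}

In this section $X$ has a finite or infinite 1-unconditional basis $(e_i)$.
We write $D_S$ for the coordinate projection onto a set $S$ of indices, and
$X_S$ for its range. The space $X$ satisfies an {\bf upper $p$-estimate}, or
a {\bf lower $q$-estimate}, with constant $M\ge1$ if, respectively,
$$\Big\|\sum x_j\Big\|\le M\Big(\sum\|x_j\|^p\Big)^{1/p}\qquad\text{or}\qquad
\Big(\sum\|x_j\|^q\Big)^{1/q}\le M\Big\|\sum x_j\Big\|$$
for every finite family of disjointly supported vectors.

\begin{thm}\label{codim}
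Let $2<p<\infty$ and $1/p+1/q=1$. Suppose that

$(a)$ $X$ satisfies an upper $p$-estimate with constant $M$,

\noindent or

$(b)$ $X$ satisfies a lower $q$-estimate with constant $M$.

Let $P$ be a contractive projection of $X$ onto a subspace $Y$ of codimension
$n\ge1$, and let $0<\e\le1/2$. Then the indices split into two sets $H$ and
$L$ such that
$$|H|\le4n^2(66Mn^3/\e)^{2p/(p-2)},\qquad
\|Px\|\ge(1-\e)\|x\|\quad(x\in X_L),$$
and $Y=(Y\cap X_H)\oplus P(X_L)$, with a contractive projection onto the
first summand. Consequently
$$\ubc(Y)\le C\Big(\frac p{p-2}\Big)^2\log^2(2Mn).$$
\end{thm}

\begin{rem}
The theorem covers $c_0$, where the conclusion of \cite[Theorem 1]{R} fails.
There is no such bound on $|H|$ when $p=2$. For the orthogonal projection of
$\ell_2^N$ onto $\{x:\sum x_i=0\}$, the indicator $x$ of a nonempty set $L$
satisfies $\|Px\|=\sqrt{|H|/N}\,\|x\|$.
\end{rem}

The following lemma holds for every 1-unconditional basis. The exponent $1/2$
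in it explains the restriction on $p$.

\begin{lem}\label{split}
Let $P$ be a contractive projection on $X$ such that $B=I-P$ has rank
$n\ge1$, and let $k$ be a positive integer. Then there are disjoint, possibly
empty, sets $S_1,\dots,S_k$, whose union $L$ omits at most $2n^2k$ indices,
such that for all $j\le k$
$$\|D_{S_j}BD_L\|\le66n^3k^{-1/2},\qquad
\|D_LBD_{S_j}\|\le66n^3k^{-1/2}.$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{split}]
Write $B=V\Phi$ with $V:\R^n\to X$, $\Phi:X\to\R^n$ and $\Phi V=I$. Put
$\Gamma_i=\Phi D_{\{i\}}V$. The series $\sum\Gamma_i$ of $n\times n$ matrices
converges to $I$ unconditionally, hence absolutely. The numbers
$$\beta_i=\tr\Gamma_i=e_i^*(Be_i)=1-e_i^*(Pe_i)$$
are nonnegative and have sum $n$. So the set $J=\{i:\beta_i\le1/k\}$ omits at
most $nk$ indices. We may assume that $J$ is nonempty. Put
$\Gamma=\sum_{i\in J}\Gamma_i$.

Consider the arrays $(\theta_{ij})_{i\in J,\,j\le k}$ of nonnegative numbers
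with
$$\sum_{j=1}^k\theta_{ij}=1\quad(i\in J),\qquad
\sum_{i\in J}\theta_{ij}\Gamma_i=\frac1k\,\Gamma\quad(j\le k).$$
They form a convex set which is compact for pointwise convergence and
contains the constant array $1/k$. Let $\theta$ be an extreme point. Each row
of $\theta$ which is not a coordinate vector can be perturbed in both
directions along some line within the simplex. The second condition consists
of $n^2k$ scalar equations. By extremality there are therefore at most $n^2k$
such rows. So the sets $S_j=\{i\in J:\theta_{ij}=1\}$ cover all but at most
$2n^2k$ indices.

From now on we work in $X_J$. Let $V_0=D_JV$, let $\Phi_0$ be the restriction
of $\Phi$ to $X_J$, and let $B_0=V_0\Phi_0$. Then $\|I-B_0\|\le1$. Since
$\Gamma=\Phi_0V_0$ has the same nonzero complex eigenvalues as $B_0$, its
eigenvalues have modulus at most 2.

Fix $j$, and let $b$ be the diagonal operator with entries
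$$b_i=\Big(\frac{\theta_{ij}+1/k}2\Big)^{1/2}\le1.$$
Let $D$ be a random diagonal operator whose entries are independent signs
with means $b_i$. Comparing matrix entries, we see that
$$\E\,D(I-B_0)D=I-bB_0b-\operatorname{diag}\big((1-b_i^2)\beta_i\big).$$
Each $D$ is an isometry, so $\|I-bB_0b\|\le1+1/k$. Put $T=k\,bB_0b$. It
follows that $z(Tx)\ge-1$ whenever $\|x\|=\|z\|=z(x)=1$. Hence
\begin{equation}\label{low}
\|(I+tT)x\|\ge(1-t)\|x\|\qquad(t\ge0).
\end{equation}

The choice of $\theta$ gives $k\,\Phi_0b^2V_0=\Gamma$. For $0\le t\le1/(4n)$
the determinant $d(t)=\det(I+t\Gamma)$ satisfies
$0<|d(t)|\le(1+\frac1{2n})^n\le2$, and
$$(I+tT)^{-1}=I-tk\,bV_0(I+t\Gamma)^{-1}\Phi_0b.$$
Thus $h(t)=d(t)(I+tT)^{-1}$ is an operator-valued polynomial of degree at
most $n$. By \eqref{low}, $\|h(t)\|\le4$ on $[0,1/(4n)]$.

Markov's inequality says that a scalar polynomial of degree at most $n$,
bounded by 1 on an interval of length $\ell$, has derivative bounded by
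$2n^2/\ell$ there. Applied to the functions $z(h(t)x)$, it gives
$\|h'(0)\|\le32n^3$. But $h'(0)=(\tr\Gamma)I-T$ and $0\le\tr\Gamma\le n$.
Therefore
$$\|bB_0b\|\le33n^3/k.$$
Finally, $b_i\ge2^{-1/2}$ on $S_j$ and $b_i\ge(2k)^{-1/2}$ on $J$. So both
$\|D_{S_j}B_0\|$ and $\|B_0D_{S_j}\|$ are at most
$2\sqrt k\,\|bB_0b\|\le66n^3k^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Apply Lemma~\ref{split} with $k=\lceil(66Mn^3/\e)^{2p/(p-2)}\rceil$, and let
$H$ be the complement of $L$. In case $(a)$, apply the upper estimate to
$D_LBD_Lx=\sum_jD_{S_j}BD_Lx$. In case $(b)$, use
$D_LBD_Lx=\sum_jD_LBD_{S_j}x$ and
$\sum_j\|D_{S_j}x\|\le Mk^{1/p}\|x\|$. In both cases
$$\|D_LBD_L\|\le66Mn^3k^{1/p-1/2}\le\e.$$
So $\|x-D_LPx\|\le\e\|x\|$ on $X_L$. This gives the lower bound for $\|Px\|$,
and shows that $D_LP$ is invertible on $X_L$. Thus for each $y\in Y$ there is
a unique $x\in X_L$ with $D_L(y-Px)=0$. In other words,
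$Y=Y_0\oplus P(X_L)$, where $Y_0=Y\cap X_H$.

The contraction $PD_H$ is the identity on $Y_0$. For $x\in X_L$ it maps $Px$
to $P(D_LBD_Lx)$. Hence its powers converge on $Y$ to the projection onto
$Y_0$ along $P(X_L)$, and this projection is contractive.

Now take $\e=1/2$. The space $Y_0$ is 1-complemented in $X$ and has dimension
at most $|H|$. The other summand is 2-complemented in $Y$ and has the
2-unconditional basis $(Pe_i)_{i\in L}$. Therefore $\ubc(Y)\le4+\ubc(Y_0)$,
and Theorem~\ref{main} completes the proof.
\end{proof}

\section{Isometries and 1-complemented hyperplanes}\label{sym}

The hypothesis of the next theorem does not mention unconditionality.

\begin{thm}\label{hyp}
Let $E$ be a real $n$-dimensional normed space. Suppose that the convex hull
of the contractive projections onto hyperplanes of $E$ contains a multiple of
the identity. Then $\ubc(E)\le C\log^6(2n)$.
\end{thm}

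A space has {\bf enough symmetries} if only the multiples of the identity
commute with all its surjective isometries. Let $P$ be a contractive
projection onto a hyperplane of such a space, of finite dimension. The
average of $UPU^{-1}$ over the compact group of isometries $U$ is a multiple
of the identity, and it lies in the convex hull of these projections. This
gives the following.

\begin{cor}
If a real $n$-dimensional space $E$ has enough symmetries and contains a
1-complemented hyperplane, then $\ubc(E)\le C\log^6(2n)$.
\end{cor}

\begin{rem}
Some assumption besides the existence of the hyperplane is needed, since
every space $Z$ is a 1-complemented hyperplane of $Z\oplus_1\R$.
\end{rem}

In Theorem~\ref{hyp} the multiple must be $(1-1/n)I$, as one sees by taking
traces. Hence $I/n$ is a convex combination of Flinn projections, and $E$ has
a resolution. The theorem therefore follows from Proposition~\ref{key} and
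our last lemma.

\begin{lem}\label{auto}
Every resolution on an $n$-dimensional space is a $K$-resolution with
$K=(5+2\lceil\log_2n\rceil)^2$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{auto}]
Let $\mu$ be a resolution on $E$, and fix a unit vector $x$. For a Borel set
$S\subset\F(E)$ put
$$\kappa(S)=\max_{\|z\|\le1}\int_S|z(Rx)|\,d\mu(R).$$
We claim that if $\kappa(S)=s^2$ with $s\ge5$, then some $S'\subset S$
satisfies
\begin{equation}\label{half}
\mu(S')\le\mu(S)/2,\qquad\kappa(S')\ge(s-2)^2.
\end{equation}

Let $z_0$ attain the maximum, and put $v=\int_S\sgn(z_0(Rx))\,Rx\,d\mu$. Then
$\|v\|=s^2$. By the triangle inequality the two sets
$$S_\pm=\{R\in S:\|R(v\pm sx)\|<s\|Rx\|\}$$
are disjoint. Let $S'$ be one of them with measure at most $\mu(S)/2$. Let
$y=v\pm sx$ be the corresponding vector, and let $z$ be a functional of norm
one with $z(y)=\|y\|$. Then
$$\int_S|z(Rx)|\,d\mu\ge z(v)\ge\|y\|-s\ge s^2-2s.$$
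Every $R\in\F(E)$ is numerically positive, so $z(Ry)\ge0$. Since $R$ has rank
one, $s|z(Rx)|\le z(Ry)$ for $R\in S\setminus S'$. Thus
$$\int_{S\setminus S'}|z(Rx)|\,d\mu\le\frac1s\int z(Ry)\,d\mu
=\frac{\|y\|}s\le s+1.$$
Subtracting, we get $\kappa(S')\ge s^2-3s-1\ge(s-2)^2$. This proves
\eqref{half}.

Let $l=\lceil\log_2n\rceil$. If $\kappa(\F(E))\ge(5+2l)^2$, then $l$
applications of \eqref{half} produce a set $S$ with $\mu(S)\le1$ and
$\kappa(S)\ge25$. This is impossible, because $\|R\|\le2$ gives
$\kappa(S)\le2\mu(S)$.
\end{proof}

\end{document}
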